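# Losing Gibbs States Adiabatically – The Limit of State Following in the Ising p-Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Gibbs state of the Ising $p$-spin glass survives a change of temperature, for every $p\ge3$ and with no assumption on replica symmetry breaking. We prove that states prepared just below the dynamical temperature $T_d$ are lost on cooling as well as on heating, and that they have no bottom at zero temperature. The spinodal met on cooling is therefore real: full replica symmetry breaking moves it but does not remove it. We obtain square-root laws, with explicit constants, for the temperatures at which such a state melts, breaks replica symmetry and disappears. The loss also occurs, at any fixed resolution in overlap, in XOR-SAT of large connectivity.

---

Below a dynamical temperature $T_d$, the Gibbs measure of a mean-field glass splits into many states separated by extensive barriers. Its free energy remains that of the liquid down to the Kauzmann temperature $T_K$. Experiments and algorithms usually prepare a state at one temperature $T_p$ and observe it at another temperature $T$. This situation is described by the state-following method of Krzakala and Zdeborová [1,2], or equivalently by the Franz–Parisi potential [3,4].

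The state prepared at $T_d$ plays a special role. A slow annealing is expected to leave equilibrium there, and ref. [1] proposed that the bottom of this state gives its limiting energy. The calculation breaks down for precisely this state. On cooling, the replica symmetric (RS) solution ends at a spinodal, which was regarded as unphysical. One step of replica symmetry breaking (RSB) only postpones the end, and it was hoped that further steps would restore the solution [2,5]. Sun *et al.* [5] found a true loss of states in a mixed spherical model. They left open the Ising case, where full RSB is needed.

In this Letter we settle that question. A state exists at inverse temperature $\beta$ when $\beta_p=1/T_p$ exceeds a threshold $\beta_*(\beta)$. We prove that $\beta_*$ has a strict global minimum at $\beta=\beta_d$, with a gap that persists down to $T=0$ (Theorem 1). We then compute its curvature on both sides of the minimum (Theorem 2) and deduce the fate of the states prepared near $T_d$ (Theorem 3). The derivations are rigorous, given published results on the Parisi formula which we state below.

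## When can a state be followed?

Draw a configuration $\tau$ from the Gibbs measure at $T_p$, and let $R(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$. For a closed interval $I\subset[0,1]$ of positive length, define
$$f_N(I)=-\frac1{\beta N}\ln\sum_{\sigma:\,R(\sigma,\tau)\in I}e^{-\beta\mathcal H(\sigma)}.$$
We will see that $f_N(I)$ converges in probability to $\min_I V$, where $V$ is the Franz–Parisi potential.

If $V$ decreases on some interval, an extensive barrier confines the system near $\tau$, and we say that the state *exists* at $T$. If $V$ is strictly increasing, the Gibbs measure conditioned on $R\ge m_1$ concentrates at $R=m_1$, whatever $m_1$ is. The system then leaks out of every ball around $\tau$, and we say that the state is *lost*.

## The model and its dynamical temperature

We consider $\sigma\in\{\pm1\}^N$, $p\ge3$, and
$$\mathcal H(\sigma)=-\frac1{\sqrt{2N^{p-1}}}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},$$
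with independent standard Gaussian couplings. The covariance is $N\xi(R)$ with $\xi(t)=t^p/2$.

Throughout, $Z$ is a standard Gaussian, $Y=s+\sqrt s\,Z$ and $v(y)=\operatorname{sech}^2y$. The density of $Y$ gives the Nishimori identities [6]
$$\mathbb E g(Y)=\begin{cases}\mathbb E[g(Y)\tanh Y]&g\text{ odd},\\ e^{-s/2}\,\mathbb E[g(\sqrt sZ)\cosh(\sqrt sZ)]&g\text{ even}.\end{cases}\tag{1}$$
Set $\psi(s)=\mathbb E\tanh Y=\mathbb E\tanh^2Y$. Gaussian integration by parts and (1) give $\psi'(s)=\mathbb Ev(Y)^2$. The dynamical temperature is the one at which $q=\psi(\beta^2\xi'(q))$ first has a nonzero solution:
$$\beta_d^2=\min_{s>0}\frac{s}{\xi'(\psi(s))}.\tag{2}$$

This minimum is unique and nondegenerate. To see it, put $s=e^u$. By (1),
$$s\psi'(s)=\sqrt{2/\pi}\;e^{(u-e^u)/2}\int_{\mathbb R}\exp\Big(z-3\ln\cosh e^z-\tfrac12e^{2z-u}\Big)dz .$$
The integrand is jointly log-concave in $(u,z)$, so the integral is log-concave in $u$ by Prékopa's theorem [7]. Hence $k(u)=s\psi'(s)$ has a strictly decreasing ratio $k'/k$. It follows that $k=\int_{-\infty}^uk'>(k'/k)\,\psi(e^u)$, which says that $\ln\psi(e^u)$ has a negative second derivative. The function
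$$\varphi(u)=u-\ln\xi'(\psi(e^u))$$
therefore has $\varphi''>0$, and it diverges at both ends because $p\ge3$.

We call $s_d$ the minimizer in (2), and set
$$q_d=\psi(s_d),\qquad H_d=s_d/\beta_d,\qquad K=\varphi''(\ln s_d)>0 .$$
Stationarity reads $(p-1)s_d\psi'(s_d)=q_d$.

## State following at all levels of replica symmetry breaking

Let $P_\beta(H)$ be the limit of $(\beta N)^{-1}\mathbb E\ln\sum_\sigma e^{-\beta\mathcal H+\beta H\sum_i\sigma_i}$. Write $h=\beta H$ and $\zeta=\beta^2\xi$. For a probability measure $\mu$ on $[0,1]$, with $\alpha(t)=\mu([0,t])$, define $\Phi$ and $X$ by
$$\Phi_t+\tfrac12\zeta''(\Phi_{xx}+\alpha\Phi_x^2)=0,\qquad\Phi(1,x)=\ln2\cosh x,$$
$$dX_t=\alpha\zeta''\Phi_x(t,X_t)\,dt+\sqrt{\zeta''}\,dB_t,\qquad X_0=h .$$
Here $B$ is a Brownian motion. Expectations of derivatives of $\Phi$ are taken at $(t,X_t)$. Set
$$\Gamma(t)=\mathbb E\Phi_x^2,\qquad G(t)=\int_t^1\zeta''(t')[\Gamma(t')-t']\,dt' .$$
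We use the following known facts.

(a) One has $\beta P_\beta(H)=\min_\mu[\Phi(0,h)-\frac12\int_0^1\alpha\,t\,\zeta''dt]$ [8]. The minimizer is unique [9], and hence weakly continuous in $(\beta,H)$.

(b) $\Phi$ is even and convex in $x$, with $|\Phi_x|<1$. For bounded $\beta$, its $x$-derivatives are bounded uniformly in $\mu$ and depend continuously on $(\mu,\beta)$ in the uniform norm [10].

(c) A measure is the minimizer if and only if it is supported on the minimizers of its own function $G$ [11].

(d) At the minimizer, $M_\beta(H):=\partial_HP_\beta=\Phi_x(0,h)$, and this is continuous in $H$ [12]. The limiting mean of $-\mathcal H/N$ is $\frac\beta2\int(1-t^p)\,d\mu$ [13].

From now on $\mu$ is the minimizer. Itô's formula shows that $\Phi_x(t,X_t)$ is a martingale and that
$$\Gamma'=\zeta''\,\mathbb E\Phi_{xx}^2,\qquad(\mathbb E\Phi_{xx})'=-\alpha\Gamma',\qquad(\mathbb E\Phi_{xx}^2)'=\zeta''\,\mathbb E[\Phi_{xxx}^2-2\alpha\Phi_{xx}^3].\tag{3}$$
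For $H>0$ we have $\Gamma(0)>0$ and $\Gamma(1)<1$, so the minima of $G$ are interior. Thus $\Gamma(t)=t$ and $\Gamma'(t)\le1$ on the support of $\mu$.

Let $q>0$ be the smallest point of the support. Integrating the second equation of (3) from $q$ to $1$, and using $\Phi_{xx}=1-\Phi_x^2$ at $t=1$, gives
$$\beta\,\mathbb E\Phi_{xx}(q,X_q)=\beta\int(1-t)\,d\mu\le\beta\int(1-t^p)\,d\mu\le2 .\tag{4}$$
The last step uses (d) and $\mathbb E\max(-\mathcal H)\le N\sqrt{\ln2}$.

Two RS solutions will be needed. In both we use that, where $\alpha=1$, the diffusion $X$ is the Doob transform of Brownian motion by $\cosh x$. By (1), it preserves the property that $|X_t|$ has the law of $|Y|$ with $s=\zeta'(t)$.

The first solution is $\mu=\delta_0$ at $H=0$, for which $\Gamma(t)=\psi(\zeta'(t))$. Condition (c) becomes $\int_0^t\zeta''[\Gamma(t')-t']\,dt'\le0$ for all $t$. At $\beta_d$ the bracket is negative except at $0$ and $q_d$, and the bound $\psi(s)\le s$ controls small $t$ uniformly in $\beta$. The condition therefore persists slightly beyond $\beta_d$. So $\beta_K>\beta_d$, where $\beta_K$ marks the end of the range in which the quenched and annealed free energies agree.

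The second is $\mu=\delta_{q_d}$ at $(\beta_d,H_d)$, which we call the *dynamical point*. There $h=\zeta'(q_d)=s_d$, and for $t\ge q_d$,
$$\Gamma(t)=\psi(\zeta'(t))=t\,\exp\Big(-\frac{\varphi(\ln\zeta'(t))-\min\varphi}{p-1}\Big).\tag{5}$$
Hence $\Gamma(t)<t$ for $t>q_d$, while $\Gamma'(q_d)=1$ and $\Gamma''(q_d^+)<0$. On $[0,q_d]$, (3) shows that $\Gamma'$ is strictly increasing, so $\Gamma(t)>t$ for $t<q_d$. Thus $q_d$ is the *only* minimizer of $G$. By (c), $\delta_{q_d}$ is the Parisi measure, and $M_{\beta_d}(H_d)=q_d$.

We now compute $V$ for $\beta_p\le\beta_K$, by quiet planting [14]. The case $T=T_p$ is treated in [12]. In the planted ensemble $\tau$ is uniform and $\mathcal H$ acquires the mean $-N\beta_p\xi(R(\sigma,\tau))$. A gauge transformation sets all $\tau_i=1$. Since $P_\beta$ is differentiable, the Gärtner–Ellis theorem and Varadhan's lemma give $f_N(I)\to\min_IV$ in this ensemble, with
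$$V(m)=\sup_H\,[Hm-P_\beta(H)]-\beta_p\xi(m).\tag{6}$$
The planted ensemble has density $\mathcal Z/\mathbb E\mathcal Z$ with respect to the true one, where $\mathcal Z$ is the partition function at $\beta_p$. So for any event $E$ and any $a>0$,
$$\mathbb P(E)\le\mathbb P(\mathcal Z<e^{-aN}\mathbb E\mathcal Z)+e^{aN}\,\mathbb P_{\rm pl}(E).\tag{7}$$
The first term tends to zero for $\beta_p\le\beta_K$. Planted deviations of $f_N(I)$ by $\eta$ from its mean have probability at most $2e^{-\eta^2N}$. Taking $a<\eta^2$ proves the convergence in the true ensemble. At $T=0$ we replace $f_N(I)$ by the minimal energy per spin. This changes it by at most $T\ln2$, so the zero-temperature potential is the uniform limit of (6).

For $H>0$, define
$$b(\beta,H)=\frac{H}{\xi'(M_\beta(H))},\qquad\beta_*(\beta)=\inf_{H>0}b(\beta,H).$$
For almost every $m$, eq. (6) gives $V'(m)=[b(\beta,H)-\beta_p]\,\xi'(m)$, where $M_\beta(H)=m$. The exact state-following equation is therefore
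$$b(\beta,H)=\beta_p,\qquad\text{that is,}\qquad m=M_\beta(\beta_p\xi'(m)).\tag{8}$$
Iteration from $m=1$, as prescribed in [1], selects its largest solution. There are two cases.

- If $\beta_p<\beta_*(\beta)$, then $V-(\beta_*-\beta_p)\xi$ is nondecreasing, and the state is lost.
- If $\beta_p>\beta_*(\beta)$, choose $H_0$ with $b(\beta,H_0)<\beta_p$. Just to the left of $M_\beta(H_0)$ we have $V'\le H_0-\beta_p\xi'<0$, and the state exists.

## A gauge identity

However complicated $\mu$ is, $\alpha$ vanishes below $q$, so $X_q$ is Gaussian. Put
$$\lambda=\frac{H}{\xi'(q)},\qquad s=\lambda H,\qquad f(y)=\Phi_x(q,\beta y/\lambda).$$
Then $\lambda^2=s/\xi'(q)$, and $X_q$ has the law of $\beta Y/\lambda$. The magnetization $m=M_\beta(H)$ and the overlap $q$ obey
$$m=\mathbb Ef(Y)=\mathbb E[f(Y)\tanh Y],\qquad q=\mathbb Ef(Y)^2 .$$
Define the defect
$$D=\min_\gamma\mathbb E[\tanh Y-\gamma f(Y)]^2=\psi(s)-m^2/q,$$
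where the minimum is attained at $\gamma=m/q$. Since $\xi'(m)^2=\xi'(q)\,\xi'(m^2/q)$, we obtain the exact identity
$$\boxed{\;b(\beta,H)^2=\frac{s}{\xi'(\psi(s)-D)}\;}\tag{9}$$
Comparison with (2) gives $b\ge\beta_d$. Equality requires $f$ to be proportional to $\tanh$.

The tails of $f$, however, retain the actual temperature. For $x\ge0$,
$$\mathbb E\tanh\big(x+Z\sqrt{\zeta'(1)-\zeta'(q)}\big)\le\Phi_x(q,x)\le\tanh x .\tag{10}$$
For the lower bound, note that $\Phi_x$ solves the backward heat equation with source $\alpha\zeta''\Phi_x\Phi_{xx}$. This source is odd and is nonnegative for $x\ge0$, and Gaussian convolution preserves both properties.

For the upper bound, let $d=\tanh x-\Phi_x$ and let $\mathcal L$ be the generator of $X$. Direct substitution gives
$$(\partial_t+\mathcal L+\alpha\zeta''v)\,d=-(1-\alpha)\zeta''\,v\tanh x,\qquad d(1,\cdot)=0 .$$
The Feynman–Kac formula then reads
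$$d(q,x)=\mathbb E_{X_q=x}\int_q^1e^{\int_q^t\alpha\zeta''v(X)}\,(1-\alpha)\,\zeta''\,v(X_t)\tanh X_t\,dt .\tag{11}$$
Since $d(t,0)=0$, we may stop $X$ at the origin. This shows that $d\ge0$ for $x\ge0$.

**Lemma 1.** *If $b(\beta_n,H_n)\to\beta_d$, then $(\beta_n,H_n)\to(\beta_d,H_d)$.*

*Proof.* By (9), $s_n\to s_d$ and $D_n\to0$. With $\gamma_n=m_n/q_n$, this gives $\gamma_n^2q_n\to q_d$ and $\gamma_nf_n\to\tanh$ in mean square. The convergence is also pointwise, since $f_n$ is monotone.

We first show that $q_n$ stays away from zero. Integration by parts gives $\gamma_n\mathbb Ef_n'(Y)\to\mathbb Ev(Y)>0$. On the other hand, (4) gives
$$\gamma_n\mathbb Ef_n'(Y)\le2\gamma_n/\lambda_n=O\big(q_n^{(p-2)/2}\big).$$
Since $p\ge3$, the claim follows. Along a subsequence, $\gamma_n\to\gamma$ and $\lambda_n\to\lambda$ with finite positive limits, and $\beta_n\to\beta_\infty\in[0,\infty]$.

The upper bound in (10) reads $f_n(y)\le\tanh(\beta_ny/\lambda_n)$ for $y\ge0$. It implies $\gamma\ge1$ and $\beta_\infty>0$.

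The lower bound reads $f_n(y)\ge\mathbb E\tanh[\beta_n(y/\lambda_n+a_nZ)]$ with $a_n^2\le p/2$. For $y\ge0$ the right side is nondecreasing in $\beta_n$, because the Gaussian gives each positive value at least the weight of its opposite. Using $1-\tanh z\le2e^{-2z}$, we get, for every $0<\beta'<\beta_\infty$,
$$1-\gamma^{-1}\tanh y\le2\exp(p\beta'^2-2\beta'y/\lambda),\qquad y\ge0 .$$

Letting $y\to\infty$ gives $\gamma=1$. Hence $q_n\to q_d$ and $\lambda=\beta_d$. The last inequality now forces $\beta'\le\beta_d$, while the upper bound forces $\beta_\infty\ge\beta_d$. So $\beta_\infty=\beta_d$, and $H_n=s_n/\lambda_n\to H_d$. ∎

Since $b(\beta_d,H_d)=\beta_d$, we have proved the following.

**Theorem 1.** *For every $p\ge3$, $\beta_*(\beta_d)=\beta_d$, and for every $\eta>0$,*
$$\inf\{\beta_*(\beta):\ \beta>0,\ |\beta-\beta_d|\ge\eta\}>\beta_d .$$
*In particular, for every $T_1<T_d$ there is $T_2<T_d$ such that all states prepared at $T_p>T_2$ are lost at every $T\in[0,T_1]$.*

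The case $T=0$ is included because the margin $\beta_*-\beta_p$ is bounded below uniformly in $T\le T_1$.

## Expansion around the dynamical point

In this section $(\beta,H)\to(\beta_d,H_d)$. By (a) and (b), $G$ converges uniformly to a function whose only minimizer is $q_d$. The whole support of $\mu$ therefore shrinks to $q_d$. The small parameters are
$$\varepsilon=\ln\frac\beta{\beta_d},\qquad\ell=\ln\frac s{s_d},\qquad\rho=\frac\beta\lambda-1,\qquad\theta=\frac1{s_d}\int_q^1(1-\alpha)\zeta''dt .$$
The number $\theta\ge0$ measures the amount of RSB. It vanishes exactly when $\mu$ is a point mass. We know that $\Lambda=\Gamma'(q)$ is at most $1$. The next lemma shows that any form of RSB makes this condition marginal to first order.

**Lemma 2.** *If $\theta>0$, then $\Lambda=1+o(\theta)$.*

*Proof.* Let $[q,q+w]$ be the convex hull of the support. Subtract a constant from $G$ so that $G=G'=0$ on the support.

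By (3), $G''$ is uniformly Lipschitz. As $G'$ vanishes at both ends of the interval, $G''=O(w)$ and $G'=O(w^2)$ on it. Equation (3) also gives, uniformly on this interval,
$$G'''=a_1\alpha(t)-a_0+o(1).$$
The constants are evaluated at the dynamical point. They satisfy $a_1=2\zeta''^3\,\mathbb Ev^3>0$ and, by (5), $a_1-a_0=-\zeta''\,\Gamma''(q_d^+)>0$.

Two integrations by parts over $[q,q+w]$ give
$$\int(G'')^2dt=-\int G'\,(a_1\alpha-a_0)\,dt+o(w^3)=a_1\int G\,d\mu+o(w^3)=o(w^3).$$
Since $G''$ is Lipschitz, $\sup|G''|=o(w)$ on the interval. In particular $\Lambda-1=-G''(q)/\zeta''(q)=o(w)$.

It also follows that $\int G'''dt=o(w)$. This means $a_1\int(1-\alpha)\,dt=(a_1-a_0)w+o(w)$, so $w=O(\theta)$. ∎

Let $\nu$ be the law of $Y$ at $s=s_d$, reweighted by $\tanh^2Y/q_d$. Define
$$U(y)=\frac{2y}{\sinh2y},\qquad W=U+s_dv,\qquad\kappa^{-1}=(p-1)s_d\,\mathbb E_\nu v,$$
$$\langle A,A'\rangle=(p-1)\operatorname{Cov}_\nu(A,A'),\qquad\|A\|^2=\langle A,A\rangle .$$
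Both $U$ and $W$ decrease strictly with $|y|$, so $\langle U,W\rangle>0$. Their tails show that $1$, $U$ and $W$ are linearly independent.

For odd $g$, integration by parts and (1) give, at $s=s_d$,
$$s_d\,\mathbb E[vg']=\mathbb E[g\,W\tanh Y].\tag{12}$$
The choice $g=\tanh$ yields $(p-1)\mathbb E_\nu W=1$. Hence $1-(p-1)\mathbb E_\nu U=\kappa^{-1}$.

Put $r=|\ell|+|\rho|+\theta$ and $g=f-\tanh$. In (11) the factor $1-\alpha$ vanishes outside a shrinking time interval. Thus $d(q,x)=\theta s_d[v(x)\tanh x+o(1)]$, uniformly in $x$. Expanding also $\tanh((1+\rho)y)$, we obtain, uniformly in $y$,
$$g(y)=\hat g(y)\tanh y+o(r),\qquad\hat g=(\rho+\theta)U-\theta W .$$
By (b), $g'$ and $g''$ tend uniformly to zero. One integration by parts then gives $\mathbb Eg'^2=o(r)$.

We now expand three exact relations.

*Temperature.* The relation $\beta^2=(1+\rho)^2s/\xi'(q)$ reads $2\varepsilon=2\ln(1+\rho)+\ell-(p-1)\ln(q/q_d)$. Here $q=\psi(s)+2q_d\mathbb E_\nu\hat g+o(r)$ and $(p-1)\ln(\psi(s)/q_d)=\ell+O(\ell^2)$. Therefore
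$$\varepsilon=\rho-(p-1)\mathbb E_\nu\hat g+o(r)=(\rho+\theta)/\kappa+o(r).$$
Up to $o(r)$, we may thus take $\hat g=\kappa\varepsilon U-\theta W$.

*Stability.* We have $\Lambda=(p-1)(s/q)\,\mathbb Ef'^2$, with $\mathbb Ef'^2=\psi'(s)+2\mathbb E[vg']+o(r)$. Also $(p-1)s\psi'/\psi=1-K\ell+O(\ell^2)$. Using (12),
$$\Lambda-1=-K\ell+2(p-1)\mathbb E_\nu[\hat gW]-2\mathbb E_\nu\hat g+o(r)=-K\ell+2\langle\kappa\varepsilon U-\theta W,W\rangle+o(r).\tag{13}$$
If $\theta>0$, Lemma 2 makes the left side $o(r)$. If $\theta=0$, it is nonpositive. In both cases
$$\theta=\hat\theta(\varepsilon,\ell)+o(r),\qquad\hat\theta=\frac{\max\{0,\;2\kappa\varepsilon\langle U,W\rangle-K\ell\}}{2\|W\|^2}.\tag{14}$$
In particular, $r=O(|\varepsilon|+|\ell|)$.

*Preparation temperature.* The defect is $D=q_d\operatorname{Var}_\nu\hat g+o(r^2)$. Equation (9) becomes
$$2\ln\frac{b(\beta,H)}{\beta_d}=Q(\varepsilon,\ell)+o(\varepsilon^2+\ell^2),\qquad Q=\frac K2\ell^2+\|\kappa\varepsilon U-\hat\theta W\|^2 .\tag{15}$$
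The function $Q$ is positively homogeneous of degree two, and positive away from the origin. Its derivative in $\ell$ is $K\ell$ where $\hat\theta=0$, and $K\ell\,(1+K/(2\|W\|^2))$ where $\hat\theta>0$. So $Q(\varepsilon,\cdot)$ decreases strictly for $\ell<0$ and increases strictly for $\ell>0$.

Finally, $h=s(1+\rho)$ relates $\ell$ to the field:
$$\ln(h/s_d)=L(\varepsilon,\ell)+o(r),\qquad L=\ell+\kappa\varepsilon-\hat\theta(\varepsilon,\ell).\tag{16}$$
The function $L$ increases in $\ell$ with slope at least $1$.

## Energy landscape near the dynamical temperature

The results involve three constants, each given by one-dimensional Gaussian integrals:
$$C_{\rm heat}=\frac{\kappa^2}2\|U\|^2,\qquad C_{\rm cool}=C_{\rm heat}-\frac{\kappa^2\langle U,W\rangle^2}{2\|W\|^2},\qquad C_{\rm RSB}=C_{\rm heat}+\frac{\kappa^2\langle U,W\rangle^2}{K}.$$
The properties of $U$ and $W$ noted above give $0<C_{\rm cool}<C_{\rm heat}<C_{\rm RSB}$.

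**Theorem 2.** *For every $p\ge3$, as $\varepsilon=\ln(T_d/T)\to0$,*
$$\ln\frac{\beta_*(\beta)}{\beta_d}=\begin{cases}(C_{\rm heat}+o(1))\,\varepsilon^2,&T>T_d,\\(C_{\rm cool}+o(1))\,\varepsilon^2,&T<T_d.\end{cases}$$

*Proof.* The leading term on the right equals $Q(\varepsilon,0)/2$. For the upper bound, choose the field $H_0$ with $\ln(\beta H_0/s_d)=L(\varepsilon,0)$. By (16), $\ell=o(\varepsilon)$, and (15) gives the bound.

For the lower bound, take $H$ with $b(\beta,H)\le\beta_*(\beta)+|\varepsilon|^3$. Then $b\to\beta_d$, so $H\to H_d$ by Lemma 1. Now (15) applies, and $Q(\varepsilon,\ell)\ge Q(\varepsilon,0)$. ∎

**Theorem 3.** *Let $x=\ln(T_d/T_p)\downarrow0$. Up to factors $1+o(1)$ in the endpoints, the state prepared at $T_p$ exists if and only if*
$$-\sqrt{x/C_{\rm heat}}<\ln(T_d/T)<\sqrt{x/C_{\rm cool}} .$$
*Within this window, and to the same accuracy, the Parisi measure at the largest solution of (8) is a point mass if and only if $\ln(T_d/T)<\sqrt{x/C_{\rm RSB}}$.*

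*Proof.* Theorem 1 confines the window to a shrinking neighbourhood of $T_d$, and Theorem 2 gives its ends.

For the second claim, let $\varepsilon/\sqrt x\to y$ with $Q(y,0)<2$. By Lemma 1 and (15), every solution of (8) has $\ell/\sqrt x$ close to one of the two roots $\ell_-<0<\ell_+$ of $Q(y,\cdot)=2$. Since $b(\beta,H_0)<\beta_p$ and $b\to\infty$ as $H\to\infty$, the largest solution exceeds $H_0$. By (16), it corresponds to $\ell_+$.

Put $\ell_0=2\kappa y\langle U,W\rangle/K$. If $\ell_+<\ell_0$, then (14) gives $\theta>0$. If $\ell_+>\ell_0$, then (13) shows that $1-\Lambda$ is positive and of order $\sqrt x$, so Lemma 2 forces $\theta=0$. For $y\le0$ we always have $\ell_+>\ell_0$. For $y>0$, the inequality $\ell_+<\ell_0$ is equivalent to $Q(y,\ell_0)=2C_{\rm RSB}\,y^2>2$. ∎

On cooling, the state thus first breaks replica symmetry, at $\varepsilon\simeq\sqrt{x/C_{\rm RSB}}$. An RS calculation amounts to setting $\theta=0$ in the expansion, and predicts a spinodal at $\sqrt{x/C_{\rm heat}}$. The true state outlives this point, but disappears at $\sqrt{x/C_{\rm cool}}$. The whole effect of RSB on the spinodal is the factor
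$$C_{\rm cool}/C_{\rm heat}=1-\operatorname{Corr}_\nu(U,W)^2 .$$
Cooling deforms the response $f$ in the direction $U$, and RSB can correct it only in the direction $W$. These directions are not parallel, so the correction is never complete.

## XOR-SAT at large connectivity

Now take $n=\lfloor cN/p\rfloor$ independent constraints, each on a uniformly random $p$-tuple and with a uniform sign $J_a$. Set $\mathcal H=-A\sum_aJ_a\prod_{i\in\partial a}\sigma_i$, with $A^2=N/(2n)$. Up to the unit of temperature, this is XOR-SAT of mean degree $c$.

Fix $\beta_p\le\beta_K$. We claim that, with probability tending to one as $N\to\infty$,
$$|f_N(I)-\min_IV|\le\eta_c,\tag{17}$$
where $\eta_c\to0$ as $c\to\infty$, uniformly in $I$ and in $\beta\in(0,\infty]$. The proof is a dense–sparse comparison of the type used in [15].

In the gauged planted ensemble the constraints are independent, with $\mathbb EJ_a=\tanh(\beta_pA)$. Each contributes to $-\mathcal H$ a term with mean $\beta_pA^2R(\sigma,\tau)^p+O(A^4)$ and two-point second moment $A^2R(\sigma,\sigma')^p$. The planted Gaussian Hamiltonian is a sum of $n$ independent Gaussian terms with the same two moments, up to $O(A^4)$.

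Exchange the terms one at a time, expanding the logarithm of the restricted partition function to third order. For bounded $\beta$, the mean of $f_N(I)$ changes in total by $O(nA^3/N)=O(c^{-1/2})$.

The same comparison without planting shows that the first term of (7) tends to zero for some $a=O(c^{-1/2})$. McDiarmid's inequality gives the same tail $2e^{-\eta^2N}$ as before. So (7) yields (17) with an error $O(c^{-1/4})$ for bounded $\beta$. Large $\beta$ is handled by comparison with a fixed large $\beta_0$, at a cost $(\ln2)/\beta_0$.

Now fix $T_1<T_d$, a preparation temperature $T_p<T_d$ close enough to $T_d$, and a resolution $\eta>0$. For large $c$, the state exists at $T_p$ by Theorem 3 and (17). At any $T\le T_1$, we have $V(m_1+\eta)-V(m_1)\ge(\beta_*-\beta_p)\xi(\eta)$, and this exceeds $2\eta_c$ for large $c$. The Gibbs measure conditioned on $R\ge m_1$ then concentrates on $R<m_1+\eta$, for every $m_1$. Barriers whose width vanishes as $c\to\infty$ are not excluded by this argument.

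## Comparison with previous approaches

Ref. [1] observed numerically that the state at $T_d$ melts under any heating, and that nearby states break replica symmetry on cooling. Theorems 1 and 3 prove both observations and quantify them. They also show that this state cannot be continued to lower temperatures, contrary to the proposal of [1].

No choice of RSB scheme avoids this conclusion. Equations (9) and (10) use only $0\le\alpha\le1$ and the equations for $m$ and $q$. With $T_p=T_d$ they force $D=0$, and the tail comparison of Lemma 1 then forces $T=T_d$. So for $T\ne T_d$ there is no solution with $m>0$, for any number of steps and any breaking parameters in $[0,1]$.

The disappearance of the RS minimum was already noticed in spherical models [4], and the replica calculation of [5] is the closest precedent for our result. Similar RS spinodals in mean-field structural glasses are usually attributed to the approximation [16]. Our results show that such a spinodal can be misplaced by the RS ansatz and still signal a real loss.

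In the language of the ferromagnetically biased model, we have shown that the *spinodal* of the ferromagnetic phase is reentrant. Recent work concerns a different curve, the *equilibrium* ferromagnetic boundary near $T_K$. Nishimori [17] derived its reentrance by the replica method, leaving the metastable state aside. Pei [18] proved a two-temperature form of that reentrance with computer assistance. Neither result locates the limit of metastability, which is what governs state following.

The weak inequality $b\ge\beta_d$ is a counterpart of Nishimori's inequality [6]. The Cauchy–Schwarz step behind it is familiar from optimality proofs for message passing [19]. The local picture behind Lemma 2 is known from replica expansions [20]. What we add is the strict inequality, uniform down to $T=0$, and the exact asymptotics with RSB included.

## Conclusions

In the Ising $p$-spin glass, the states prepared near $T_d$ exist only in a window of temperatures of width proportional to $\sqrt{T_d-T_p}$. We have computed both ends of this window and the RSB transition inside it. These states have no bottom, so the limiting energy of a slow annealing cannot be obtained by following them.

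Our statements are static. A monotone Franz–Parisi potential does not exclude subdominant metastable states, and we do not determine where a Monte Carlo dynamics goes once the barrier has disappeared. That question remains open, as do the case of small connectivity and an explicit value for the gap in Theorem 1 at $T=0$.
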